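\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\sT}{\mathsf T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fh}{\mathfrak h}
\newcommand{\calM}{\mathcal M}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\vt}{\vartheta}
\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\Ell}{Ell}
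\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\title{Elliptic quantum groups and quiver varieties via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main results of Yang and Zhao on the sheafified elliptic quantum group say that its currents satisfy the dynamical commutation relations, and that it acts by Hecke correspondences on the equivariant elliptic cohomology of Nakajima quiver varieties. We give a short proof of both. The relations come from Liouville's theorem. The action comes from one residue formula, used in one generic fibre of elliptic cohomology.

The proof does not require the quiver to be of finite type. For quivers with multiple edges and the one-parameter torus, we show that the statement about the action needs a correction, and we prove a corrected form.
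\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliptic quantum groups originate in Felder's solution of the dynamical Yang--Baxter equation \cite{F}. They were described by currents in \cite{EF} for $\mathfrak{sl}_2$, and in \cite{GTL} for Kac--Moody algebras. Quantum loop algebras and Yangians act on the $K$-theory and the cohomology of quiver varieties, by Nakajima \cite{Na2} and Varagnolo \cite{Va}. The elliptic counterpart is due to Yang and Zhao \cite{YZ}. Their elliptic quantum group is the Drinfeld double $D(\SH^{\sph})$ of a shuffle algebra of sheaves on the symmetric powers of an elliptic curve.

This paper gives a new proof of the last two theorems in the introduction of \cite{YZ}. The first part concerns the currents, and the second the action. No result of \cite{YZ} is used in the proofs.

\subsection{The commutation relations}
Let $Q$ be a finite quiver without loops. A torus $T$ scales the arrows of its double. Two choices of weights appear in \cite{YZ}: a two-parameter one, and the one-parameter weights of Nakajima (see \S\ref{subsec:shuffle}).

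\begin{thm}[Theorem~\ref{thm:relations}]\label{thmA}
For the one-parameter weights, the currents $\fX^\pm_k(u,\lambda)$ and $\Phi_k(u)$ of $D(\SH^{\sph})$ satisfy the relations \textup{(EQ1)--(EQ5)} of the dynamical elliptic quantum group.
\end{thm}

In \cite{YZ} the relation (EQ4) is stated for two distinct vertices with equal dynamical parameters. We need neither restriction.

\subsection{The action on quiver varieties}
We call the weights \emph{positive} if some cocharacter of $T$ is positive on every arrow and on the moment map. The two-parameter weights are positive for every $Q$. The one-parameter weights are positive when $Q$ has no multiple edges.

\begin{thm}[Theorem~\ref{thm:action}, Example~\ref{ex:kronecker} and Proposition~\ref{prop:subquotient}]\label{thmB}
Let $\bw$ be a framing, and let $\calM=\Ell_{G_\bw\times T}(\fM(\bw))$.
\begin{enumerate}
\item For positive weights, $\calM$ is a module over $D(\SH^{\sph})$, and the generators of both halves act by convolution along the Hecke correspondences.
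\item For arbitrary weights, the Hecke operators on $\calM$ satisfy the Cartan and cross relations of the double. They make the highest weight subquotient of $\calM$ a module over $D(\SH^{\sph})$.
\item For the Kronecker quiver with the one-parameter weights, the Hecke operators on $\calM$ itself violate \textup{(EQ4)}.
\end{enumerate}
\end{thm}

These are statements about sheaves, with no localization. In \cite{YZ} one half of the double is made to act through the longest element of the Weyl group, which exists only in types $A,D,E$. Part (1) contains those cases, for both choices of weights. Part (3) shows that a hypothesis is needed in (1), and part (2) gives a replacement when it fails.

\subsection{The method}
The quadratic relation (EQ4) involves a shift $a$, which is a multiple of $\hbar$. We regard $a$ as a free variable. The relation then says that a certain elliptic function of $a$ takes the same value at $a$ and $-a$. That function has at most one simple pole, so it is constant.

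For Theorem~\ref{thmB}, elliptic cohomology is locally free, so identities may be tested in a generic fibre. This fibre is the ordinary cohomology of a smooth projective fixed locus, and it is spanned by multiplicative characteristic classes. On such a class both Hecke operators are contour integrals. Exchanging two contours gives the cross relation. Making all contours equal gives all the shuffle relations at once.

\subsection{A survey of earlier work}
The proof in \cite{YZ}, surveyed in \cite{YZ2}, builds a Hall algebra action from Lagrangian correspondences. It obtains a second action from the opposite stability condition and reflection functors. It then reduces the cross relation to $\mathfrak{sl}_2$ by the argument of \cite[\S11.3]{Na2}, and computes on Grassmannians. The relation (EQ4) is checked, following \cite{GTL}, by four applications of a theta identity. None of these steps occurs here. Our treatment of (EQ3) and (EQ5) is essentially the usual one.

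The closest earlier work is that of Negu\c t on localized $K$-theory. Computing Hecke operators by residues on tautological classes, and symmetrizing the resulting integrals, is his method \cite{Ne1,Ne3}. So is computing the commutator by changing the order of integration \cite{Ne2}. The method requires generation by tautological classes, which in general is a theorem of McGerty and Nevins \cite{MN}. We do not use that theorem. On a projective fixed locus the classical diagonal argument of \cite{ES}, applied to quiver varieties in \cite{Na1,Na2}, is enough. The proof of Proposition~\ref{prop:subquotient} adapts the standard argument with twisted derivations from \cite{L}.

What we add is the use of $a$ as a variable, the passage from the sheaf statement to one fibre, a common contour that works on an elliptic curve, and the analysis of multiple edges.

\section{Two identities of theta functions}

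Fix $\tau$ in the upper half plane. Put $\Lambda=\Z+\tau\Z$, $E=\C/\Lambda$ and $\be(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\vt$ be the odd theta function with $\vt'(0)=1$. Its zeros are simple and form $\Lambda$, and
\[
\vt(x+1)=-\vt(x),\qquad \vt(x+\tau)=-\be(-x-\tau/2)\,\vt(x).
\]
The function
\[
g_\lambda(x)=\frac{\vt(x+\lambda)}{\vt(x)\vt(\lambda)}
\]
is symmetric in $x$ and $\lambda$. As a function of $x$, it has multipliers $1$ and $\be(-\lambda)$, and residue $1$ at $0$. The symbol $\oint$ always includes the factor $1/2\pi\sqrt{-1}$. In the two lemmas below we may assume that the parameters are generic.

\begin{lemma}\label{lem:theta1}
We have
\[
\frac{\vt(u-z+a)}{\vt(u-z-a)}\,g_\lambda(v-z)
=\frac{\vt(u-v+a)}{\vt(u-v-a)}\,g_{\lambda+2a}(v-z)
+\vt(2a)\,g_\lambda(v-u+a)\,g_{\lambda+2a}(u-a-z).
\]
\end{lemma}

\begin{proof}
As functions of $z$, both sides have multipliers $1$ and $\be(\lambda+2a)$. They have simple poles at $v$ and $u-a$, with the same residues. Their difference is a holomorphic section of a nontrivial line bundle of degree zero, so it vanishes.
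\end{proof}

\begin{lemma}\label{lem:theta2}
Let
\begin{align*}
P_a(y,z)={}&\vt(\lambda+\nu)\,\vt(u-v-a)\,g_{\lambda+a}(u-y)\,g_{\nu-a}(v-z)\\
&-\vt(\lambda+a)\,\vt(u-v-\nu)\,g_{\lambda+a}(u-y)\,g_{\nu-a}(u+\lambda-z)\\
&-\vt(\nu-a)\,\vt(u-v+\lambda)\,g_{\lambda+a}(v+\nu-y)\,g_{\nu-a}(v-z).
\end{align*}
Then $P_a(y,z)=\vt(y-z-a)\,J(y,z)$, where $J$ does not depend on $a$.
\end{lemma}

\begin{proof}
As a function of $a$, the product $\vt(c-a)g_{\lambda+a}(x)g_{\nu-a}(x')$ has the multipliers of $\vt(c-x+x'-a)$. Each of the three terms is a multiple of such a product with $c-x+x'=y-z$.

The possible poles of $P_a$ are simple, at $a=-\lambda$ and $a=\nu$. At $a=-\lambda$ the second term is regular, and the other two have residues $\pm\vt(\lambda+\nu)\vt(u-v+\lambda)g_{\lambda+\nu}(v-z)$. At $a=\nu$ the third term is regular, and the other two have residues $\mp\vt(\lambda+\nu)\vt(u-v-\nu)g_{\lambda+\nu}(u-y)$. Hence $P_a$ is entire. The elliptic function $P_a/\vt(y-z-a)$ has at most one simple pole, so it is constant.
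\end{proof}

\section{The elliptic quantum group and its currents}

In this section we recall the shuffle algebra and its double, and prove Theorem~\ref{thmA}.

\subsection{The shuffle algebra}\label{subsec:shuffle}
Let $Q=(I,H)$ and $\overline H=H\sqcup H^{\mathrm{op}}$. Write $h^*$ for the reverse of $h$. Put $\epsilon(h)=1$ on $H$ and $\epsilon(h)=-1$ on $H^{\mathrm{op}}$. The notation $h:k\to l$ always refers to $\overline H$. Let $(c_{kl})$ be the Cartan matrix, $\fh$ the Cartan subalgebra, and $\alpha_k$ the simple roots. For $\lambda\in\fh^*$ put $\lambda_k=(\lambda,\alpha_k)$.

The \emph{weights} are characters $t_h$ and $\hbar\ne0$ of a torus $T$, written additively, with $t_h+t_{h^*}=\hbar$ for all $h$. They also serve as parameters on $E$. They are positive if they all pair positively with one cocharacter $\rho$. The two choices in \cite{YZ} are the following.
\begin{itemize}
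\item \emph{Two-parameter weights:} $T=(\C^*)^2$, with $t_h=t_1$ and $t_{h^*}=t_2$ for $h\in H$.
\item \emph{One-parameter weights:} $T=\C^*$, and the $n=-c_{kl}$ arrows $k\to l$ have weights $(n+2-2p)\hbar/2$ for $1\le p\le n$.
\end{itemize}

The shuffle factor of \cite{YZ}, including its sign, is
\[
\zeta_{kl}(x)=\left(\frac{\vt(x+\hbar)}{\vt(x)}\right)^{\delta_{kl}}\prod_{h:k\to l}\epsilon(h)\,\vt(t_h-x).
\]
Let $\bk=(k_1,\dots,k_n)$ be a word in $I$, and let $F(z_1,\dots,z_n)$ be a local section on $E^n$. Give $z_i$ the color $k_i$, and set
\[
\Sh^+_\bk(F)=\Sym\Big(F\prod_{i<j}\zeta_{k_ik_j}(z_i-z_j)\Big),\qquad
\Sh^-_\bk(F)=\Sym\Big(F\prod_{i<j}\zeta_{k_jk_i}(z_j-z_i)\Big).
\]
Here $\Sym$ sums over all color-preserving bijections from the $z_i$ to a fixed set of colored variables. For $F=\prod f_i(z_i)$, the section $\Sh^+_\bk(F)$ is the shuffle product $f_1\star\dots\star f_n$. Thus the images of $\Sh^+$ span the spherical shuffle algebra $\SH^{\sph}$, and $\Sh^-$ describes its opposite. A \emph{$\pm$-relation} is a family $F=(F_\bk)$, indexed by the words of one degree in $\N^I$, such that $\sum_\bk\Sh^\pm_\bk(F_\bk)=0$.

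\subsection{The Drinfeld double}\label{subsec:double}
The double $D(\SH^{\sph})$ is generated by $\fh$, by invertible Cartan currents $\Phi_k(u)$, and by elements $x^\pm_k(f)$ linear in a section $f(z)$. We write $x^\pm_\bk(F)$ for the multilinear extension of $x^\pm_{k_1}(f_1)\cdots x^\pm_{k_n}(f_n)$, and $x^\pm(F)=\sum_\bk x^\pm_\bk(F_\bk)$ for a family. The relations are as follows.
\begin{description}
\item[(D1)] The $\Phi_k(u)$ commute with each other and with $\fh$, and $x^\pm_k(f)$ has weight $\pm\alpha_k$. In weight $\mu$, the current $\Phi_k(u)$ has multipliers $1$ and $\be(-\hbar\mu_k)$.
\item[(D2)] $\displaystyle\Phi_k(u)\,x^\pm_l(f)\,\Phi_k(u)^{-1}=x^\pm_l\Big(f(z)\Big(\frac{\zeta_{kl}(u-z)}{\zeta_{lk}(z-u)}\Big)^{\pm1}\Big)$.
\item[(D3)] $\displaystyle\vt(\hbar)\,[x^+_k(f),x^-_l(g)]=\delta_{kl}\oint f(z)g(z)\Phi_k(z)\,dz$.
\item[(D4)] $x^\pm(F)=0$ for every $\pm$-relation $F$.
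\end{description}
The contour in (D3) encloses the poles of $\Phi_k$, and no singularity of $f$ or $g$. If $f$ and $g$ are rational sections and the integrand is elliptic, the integral is minus the sum of the residues at the poles of $fg$. This is an expression in the Taylor coefficients of $\Phi_k$, and it is how (D3) is read in the algebra of rational sections.

\begin{remark}
We take this presentation as the definition. It compares with \cite{YZ} as follows.
\begin{enumerate}
\item On generators the coproduct there is $\Delta(f)=\Phi_k(z)\otimes f+f\otimes1$, and the pairing is a sum of residues. The straightening rule of the double therefore reads (D3) on generators, once $\Phi_k$ is normalized. There are no further relations, because (D1)--(D3) put every word in triangular form.
\item We change the sign of the variable in the negative half, which turns it into the opposite algebra. Both $u+z$ and $u-z$ occur in \cite{YZ}; we use $u-z$ throughout, as in \cite{GTL}.
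\item The introduction of \cite{YZ} speaks of the spherical Hall algebra $\mathcal P^{\sph}$, while the double is constructed for its quotient $\SH^{\sph}$. An action of the quotient is in particular an action of $\mathcal P^{\sph}$.
\end{enumerate}
\end{remark}

\subsection{Relations among the currents}
Take the one-parameter weights, and define
\[
\fX^\pm_k(u,\lambda)=x^\pm_k\big(g_{\lambda_k}(u-z)\big).
\]
Generating series are obtained by Taylor expansion in $u$.

\begin{theorem}\label{thm:relations}
Let $k,l\in I$ and $a=\hbar c_{kl}/2$. The following relations hold.
\begin{description}
\item[(EQ1)] $\Phi_k(u)$ commutes with $\Phi_l(v)$ and with $\fh$.
\item[(EQ2)] $[h,\fX^\pm_k(u,\lambda)]=\pm\alpha_k(h)\,\fX^\pm_k(u,\lambda)$ for $h\in\fh$.
\item[(EQ3)] $\Phi_k(u)\,\fX^\pm_l(v,\lambda)\,\Phi_k(u)^{-1}$ equals
\[
\frac{\vt(u-v\pm a)}{\vt(u-v\mp a)}\,\fX^\pm_l(v,\lambda\pm\hbar\alpha_k)
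\pm\frac{\vt(2a)\,\vt(u-v\mp a-\lambda_l)}{\vt(\lambda_l)\,\vt(u-v\mp a)}\,\fX^\pm_l(u\mp a,\lambda\pm\hbar\alpha_k).
\]
\item[(EQ4)] $R^\pm_{kl}(u,v)+R^\pm_{lk}(v,u)=0$, where
\begin{align*}
R^\pm_{kl}(u,v)={}&\vt(\lambda_k+\lambda_l)\,\vt(u-v\mp a)\,Y^\pm_{kl}(u,v)\\
&-\vt(\lambda_k\pm a)\,\vt(u-v-\lambda_l)\,Y^\pm_{kl}(u,u+\lambda_k)\\
&-\vt(\lambda_l\mp a)\,\vt(u-v+\lambda_k)\,Y^\pm_{kl}(v+\lambda_l,v)
\end{align*}
and $Y^\pm_{kl}(u,v)=\fX^\pm_k(u,\lambda\pm\frac\hbar2\alpha_l)\,\fX^\pm_l(v,\lambda\mp\frac\hbar2\alpha_k)$.
\item[(EQ5)] $[\fX^+_k(u,\lambda),\fX^-_l(v,\lambda')]=0$ for $k\ne l$. On a weight space of weight $\mu$ with $\lambda_k+\lambda'_k=\hbar\mu_k$,
\[
\vt(\hbar)\,[\fX^+_k(u,\lambda),\fX^-_k(v,\lambda')]=g_{\lambda_k}(u-v)\,\Phi_k(v)+g_{\lambda'_k}(v-u)\,\Phi_k(u).
\]
\end{description}
\end{theorem}

\begin{proof}
(EQ1) and (EQ2) are contained in (D1). Next, we have
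\begin{equation}\label{eq:ratio}
\frac{\zeta_{kl}(x)}{\zeta_{lk}(-x)}=\frac{\vt(x+a)}{\vt(x-a)}.
\end{equation}
This is clear for $k=l$. For $k\ne l$ the left side is $\prod_{h:k\to l}\vt(x-t_h)/\vt(x-t_h+\hbar)$, which telescopes. So (EQ3) follows from (D2) and Lemma~\ref{lem:theta1}, applied with $\pm a$.

For (EQ4), take $(\lambda_k,\lambda_l)$ as the parameters $(\lambda,\nu)$ of Lemma~\ref{lem:theta2}. Since $\vt$ is odd,
\[
R^\pm_{kl}(u,v)=x^\pm_{(k,l)}\big(P_{\pm a}(z_1,z_2)\big),\qquad
R^\pm_{lk}(v,u)=-x^\pm_{(l,k)}\big(P_{\mp a}(z_2,z_1)\big).
\]
By (D4), for either sign it is enough that
\[
P_a(y,z)\,\zeta_{kl}(y-z)=P_{-a}(y,z)\,\zeta_{lk}(z-y).
\]
This follows from Lemma~\ref{lem:theta2} and \eqref{eq:ratio}.

For $k\ne l$, (EQ5) is (D3). For $k=l$, the condition on $\mu$ makes $g_{\lambda_k}(u-z)g_{\lambda'_k}(v-z)\Phi_k(z)$ elliptic. The right side of (EQ5) is minus the sum of its residues at $z=v$ and $z=u$.
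\end{proof}

\section{Preliminaries on elliptic cohomology and quiver varieties}

In this section we state the standard facts that we need, and define the Hecke operators.

\subsection{Equivariant elliptic cohomology}\label{subsec:ell}
References for this subsection are \cite{Gr,GKV,Ga}. For a torus $\sT$ with character lattice $X^*(\sT)$, put $\fA=\Hom(X^*(\sT),E)$. For $s\in\fA$, let $\sT_s$ be the common kernel of the characters that vanish at $s$. For a smooth quasi-projective $\sT$-variety $X$, the elliptic cohomology $\Ell_\sT(X)$ is a coherent sheaf of algebras on $\fA$. Its analytic stalks are
\begin{equation}\label{eq:stalk}
\Ell_\sT(X)_s=H^*_\sT(X^{\sT_s})\otimes_{H^*_\sT(\mathrm{pt})}\mathcal O_{\Lie\sT,0}.
\end{equation}
An equivariant bundle $V$ has Chern roots $x_i$ in $E$. We write $\vt(V)=\prod\vt(x_i)$ and $\vt(z-V)=\prod\vt(z-x_i)$. The twist of $V$ by a character $\chi$ is denoted $Ve^\chi$.

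A proper map has a pushforward, defined on the Thom sheaf of its virtual normal bundle. Pushforward is functorial, satisfies the projection formula, and commutes with restriction to a subtorus. We use two formulas for it.
\begin{description}
\item[(P1)] For the zero locus of a transversal invariant section of a bundle $N$, the pushforward of $1$ is $\vt(N)$.
\item[(P2)] For the bundle of quotient lines of $V$, let $z$ be the Chern root of the universal line. The pushforward of $f(z)$ is $\oint f(z)\,dz/\vt(z-V)$, taken around the Chern roots of $V$. For the bundle of lines in $V$, the same holds with a factor $(-1)^{\rk V-1}$.
\end{description}

From now on $\sT=T_\bw\times T$, where $T_\bw$ is a maximal torus of $G_\bw=\prod_k\mathrm{GL}_{w_k}$. One recovers $\Ell_{G_\bw\times T}$ by taking invariants of the Weyl group of $G_\bw$. All our constructions commute with this group, so it suffices to treat $\sT$.

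\subsection{Quiver varieties}
Let $V$ and $W$ be $I$-graded vector spaces of dimensions $\bv$ and $\bw$. A framed representation consists of maps
\[
B_h:V_le^{-t_h}\to V_k\quad(h:l\to k),\qquad \mathsf i_k:W_ke^{-\hbar}\to V_k,\qquad \mathsf j_k:V_k\to W_k,
\]
where the twists record the action of $T$. The moment map equation says that, for each $k$,
\[
V_ke^{-\hbar}\xrightarrow{\ \sigma_k=(\mathsf j_k,\ \epsilon(h)B_{h^*})\ }
U_k:=W_ke^{-\hbar}\oplus\bigoplus_{h:l\to k}V_le^{-t_h}
\xrightarrow{\ \beta_k=(\mathsf i_k,\ B_h)\ }V_k
\]
is a complex. A representation is stable if $\ker\mathsf j$ contains no nonzero $B$-invariant graded subspace. The quiver variety $\fM_\bv=\fM(\bv,\bw)$ parametrizes the stable solutions, and $\fM(\bw)=\coprod_\bv\fM_\bv$. We keep the letters $V_k$ for the tautological bundles.

Stability makes $\sigma_k$ injective. So $N_k=\operatorname{coker}\sigma_k$ is a vector bundle, with a map $\beta_k:N_k\to V_k$. The sheaf $\calM_\bv=\Ell_\sT(\fM_\bv)$ is given the weight $\mu=\sum_k(w_k\varpi_k-v_k\alpha_k)$, where the $\varpi_k$ are fundamental weights. Then $\mu_k=\rk N_k-v_k$. Through the Chern roots of $V$, the sheaf $\calM_\bv$ also lives on $E^{(\bv)}\times\fA$, where $E^{(\bv)}$ is the colored symmetric power.

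The Hecke correspondence
\[
\fM_\bv\xleftarrow{\ p\ }C_k\xrightarrow{\ q\ }\fM_{\bv+e_k}
\]
is the moduli scheme of inclusions $V\subset V'$ of stable solutions. Let $z$ be the Chern root of its tautological line bundle $L=V'/V$. We use the following facts from \cite{Na1}.
\begin{description}
\item[(N1)] $\fM_\bv$ is smooth of dimension $2\sum v_kw_k-\sum c_{kl}v_kv_l$. It is projective over the affine quotient of the space of all solutions.
\item[(N2)] $C_k$ is smooth of dimension $\frac12(\dim\fM_\bv+\dim\fM_{\bv+e_k})$ \cite[Theorem~5.7]{Na1}.
\item[(N3)] The diagonal of $\fM_\bv\times\fM_\bv$ is the zero locus of a transversal invariant section of a bundle $\mathcal E$. With $V,V'$ the tautological bundles of the two factors, the class of $\mathcal E$ in $K$-theory is
\[
\sum_{h:l\to k}\Hom(V_l,V'_k)e^{t_h}+\sum_k\Big(\Hom(W_k,V'_k)e^{\hbar}+\Hom(V_k,W_k)-(1+e^\hbar)\Hom(V_k,V'_k)\Big).
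\]
\end{description}
Fact (N3) is recalled in \cite[\S3.4]{MN}. The smoothness in (N2) holds for the scheme structure. Indeed, the moment map of a pair takes values in $\Hom(V',V)$. An element $\eta:V\to V'$ orthogonal to the image of its differential satisfies $B\eta=\eta B$ and $\mathsf j\eta=0$, so $\eta=0$ by stability.

\begin{lemma}\label{lem:hecke}
The variety $C_k$ is the zero locus of a transversal section in two ways.
\begin{enumerate}
\item Over $\fM_{\bv+e_k}$, it is cut out of the bundle of quotient lines $L$ of $V_k$ by $\beta_k\in\Hom(N_k,L)$.
\item Over $\fM_\bv$, it is cut out of the bundle of lines $Le^{-\hbar}\subset N_k$ by $\beta_k\in\Hom(Le^{-\hbar},V_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A framed subrepresentation of codimension $e_k$ is a hyperplane of $V_k$ containing the image of $\beta_k$. It is automatically stable. This gives the description in (1).

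Since $Q$ has no loops, $V$ and $V'$ have the same $U_k$, and $V'$ is stable exactly when $V$ is stable and $\sigma'_k$ is injective. So to give $V'$ is to enlarge the subspace $V_ke^{-\hbar}\subset U_k$ by one dimension inside $\ker\beta_k$. The equations at the other vertices are unaffected, because $\sigma_k\beta_k$ does not change. This gives the description in (2).

Both descriptions hold in families. By (N1) and (N2), both zero schemes are smooth of the expected dimension $\dim\fM_\bv+\mu_k-1$. Hence both sections are transversal.
\end{proof}

\subsection{The Hecke operators}\label{subsec:operators}
Put
\[
\omega_{kl}(x)=\frac{\prod_{h:l\to k}\epsilon(h)\,\vt(x+t_h)}{\big(\vt(x)\vt(x+\hbar)\big)^{\delta_{kl}}}.
\]
Since $\vt$ is odd, $\epsilon(h^*)=-\epsilon(h)$ and $t_h+t_{h^*}=\hbar$, we have
\begin{equation}\label{eq:omega}
\omega_{kl}(x-\hbar)=\omega_{lk}(-x),\qquad
\omega_{kl}(x)\,\zeta_{kl}(x)=\omega_{lk}(-x)\,\zeta_{lk}(-x).
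\end{equation}
Let $\epsilon_k=\prod_{h:l\to k}\epsilon(h)^{v_l}$, a sign that does not depend on $v_k$. On $\fM_\bv$ define
\begin{equation}\label{eq:A}
A_k(z)=\epsilon_k\frac{\vt(z-N_k)}{\vt(z-V_k)}=\vt(z+\hbar-W_k)\prod_{l\in I}\prod_{i=1}^{v_l}\omega_{kl}(z-x_{l,i}),
\end{equation}
where the $x_{l,i}$ are the Chern roots of $V_l$. The operators on $\calM=\bigoplus_\bv\calM_\bv$ are
\begin{equation}\label{eq:operators}
\begin{gathered}
x^-_k(f)\,m=\epsilon_k\,q_*\big(f(z)\,p^*m\big),\qquad
x^+_k(f)\,m=(-1)^{\mu_k-1}\epsilon_k\,p_*\big(f(z)\,q^*m\big),\\
\Phi_k(u)\,m=\frac{A_k(u)}{A_k(u-\hbar)}\,m,
\end{gathered}
\end{equation}
where $\mu$ is the weight of the target. Locally on $\fA$, the Chern root $z$ satisfies a Weierstrass polynomial. So $f$ need only be defined near a finite subset of $E$, and $x^\pm_\bk(F)$ makes sense for any germ $F$ in several variables.

As in \cite{YZ}, these operators are morphisms of sheaves with a twist. By Lemma~\ref{lem:hecke}, the Thom sheaves of $q$ and $p$ are dual to the line bundles of the theta products $A_k(z)$ and $A_k(z-\hbar)^{-1}$, formed on the target. The argument $f$ is a local section of this dual. For a composite, multiply these theta products and express the result in the Chern roots of the final target. We call the result the \emph{kernel}. The argument $F$ is a local section of the dual of its line bundle, and it may depend on the target's Chern roots as parameters.

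The kernels are displayed in \eqref{eq:cross} and \eqref{eq:word} below. The two composites in (D3) have the same kernel. The kernels in (D4) are the products of $\zeta$'s times a common symmetric factor. So each relation compares sections of a single sheaf, which is $\calM_\bv$ up to a line bundle. We omit the twists from the notation.

\section{Action of the double on quiver varieties}

In this section we prove the following theorem.

\begin{theorem}\label{thm:action}
The operators \eqref{eq:operators} satisfy \textup{(D1)--(D3)}. For positive weights they also satisfy \textup{(D4)}, so that $\calM$ is a module over $D(\SH^{\sph})$.
\end{theorem}

Relation (D1) is clear from $\mu_k=\rk N_k-v_k$. On $C_l$, formula \eqref{eq:A} gives $q^*A_k(u)=\omega_{kl}(u-z)\,p^*A_k(u)$. By \eqref{eq:omega},
\[
\frac{p^*\Phi_k(u)}{q^*\Phi_k(u)}=\frac{\omega_{lk}(z-u)}{\omega_{kl}(u-z)}=\frac{\zeta_{kl}(u-z)}{\zeta_{lk}(z-u)}.
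\]
So (D2) is the projection formula. It remains to prove (D3) and (D4).

\subsection{Reduction to a generic fibre}\label{subsec:generic}
Any weights are the restriction of positive ones: enlarge $T$ by a factor $\C^*$ on which every $t_h$ has degree $1$ and $\hbar$ has degree $2$.

\begin{lemma}\label{lem:free}
The sheaf $\calM_\bv$ is locally free over $\mathcal O_\fA$, and it is the restriction of the corresponding sheaf for the enlarged torus. For positive weights, the fixed locus $\fM_\bv^\sT$ is projective.
\end{lemma}

\begin{proof}
Suppose the weights are positive. Adding a central cocharacter of $G_\bw$ to $2\rho$, we get a cocharacter that is positive on all of $B$, $\mathsf i$ and $\mathsf j$. It contracts the affine quotient to a point. By (N1), its fixed locus in $\fM_\bv$ is projective, and every point has a limit there.

The same then holds on the smooth fixed locus $X$ of any subgroup of $\sT$. By \cite{BB}, $X$ is filtered by affine space bundles over smooth projective varieties. Hence $H^*(X)$ is pure, and the Leray spectral sequence for its equivariant cohomology degenerates. So $H^*_\sT(X)$ is free, and commutes with restriction to subtori. Now use \eqref{eq:stalk}. The case of arbitrary weights follows by restriction.
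\end{proof}

We may therefore assume that the weights are positive. Call $s\in\fA$ \emph{generic} if no nonzero character vanishes at $s$. Generic points are dense. By Lemma~\ref{lem:free}, it suffices to check (D3) and (D4) in the fibre over each of them. By \eqref{eq:stalk}, this fibre is the finite-dimensional algebra
\[
\mathsf H_\bv=H^*(\fM_\bv^\sT,\C).
\]

Lift $s$ to $\Lie\sT$. This identifies $X^*(\sT)$ with a subgroup $\Gamma\subset\C$ such that $\Gamma\cap\Lambda=0$. Every Chern root becomes an element of $\Gamma$ plus a nilpotent. Theta products become ordinary functions, and the twists are trivialized.

Only finitely many $\bv$ occur in a given relation on a given component. Choose a finite set $\Sigma\subset\Gamma$ containing the weights of all $V_k$ and $N_ke^\hbar$ on their fixed loci. Let $S_r$ be the union of the circles of radius $r$ around the points of $\Sigma$. All radii are less than a small number $r_0$.

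Up to a nilpotent and a sign, each theta factor below has argument $\gamma+\xi$ or $\gamma+\xi-\xi'$. Here $\gamma$ lies in a finite subset of $\Gamma$, and $\xi,\xi'$ are displacements of variables from points of $\Sigma$. Since $\Gamma\cap\Lambda=0$, for small $r_0$ such a factor is invertible, unless $\gamma=0$ and $\xi=0$ (respectively $\xi=\xi'$).

\subsection{The residue formula}
Let $\varphi=(\varphi_l)_{l\in I}$ be invertible holomorphic functions near $\Sigma$. Define the multiplicative class
\[
[\varphi]=\prod_{l,i}\varphi_l(x_{l,i})\in\mathsf H_\bv.
\]
We use the same symbol for every $\bv$.

\begin{lemma}\label{lem:span}
The classes $[\varphi]$ span $\mathsf H_\bv$.
\end{lemma}

\begin{proof}
Their span $\mathsf H'$ is a subalgebra. It contains the equivariant Chern classes of the $V_l$, as one sees by taking $\varphi_l(x)=1+c_lx$ with small $c_l$.

Let $Z=\fM_\bv^\sT$, and let $e\in\mathsf H_\bv$ be the ordinary equivariant Euler class of its normal bundle. It is invertible, since the normal weights are nonzero in $\Gamma$. By (N3), the ordinary equivariant class of the diagonal is the top Chern class of $\mathcal E$. This is a polynomial in the Chern classes of $V$ and $V'$. Restricting to $Z\times Z$, we get
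\[
\Delta_*(e)=\sum_i a_i\otimes b_i\qquad\text{with }a_i\in\mathsf H'.
\]
Since $Z$ is projective, we may multiply by $1\otimes m$ and integrate over the second factor. Thus $em=\sum_ia_i\int_Zb_im$ lies in $\mathsf H'$ for every $m\in\mathsf H_\bv$.
\end{proof}

\begin{prop}\label{prop:residue}
With $A_k$ and $[\varphi]$ on the right formed on the target, we have
\[
x^-_k(f)[\varphi]=[\varphi]\oint_{S_r}f(z)\,\frac{A_k(z)}{\varphi_k(z)}\,dz,\qquad
x^+_k(f)[\varphi]=[\varphi]\oint_{S_r}f(z)\,\frac{\varphi_k(z)}{A_k(z-\hbar)}\,dz.
\]
\end{prop}

\begin{proof}
On $C_k$ we have $q^*[\varphi]=\varphi_k(z)\,p^*[\varphi]$. By the projection formula, we may assume $\varphi=1$. Lemma~\ref{lem:hecke}, (P1) and (P2) give
\[
q_*f(z)=\oint f(z)\,\frac{\vt(z-N_k)}{\vt(z-V_k)}\,dz,\qquad
p_*f(z)=(-1)^{v_k+\rk N_k-1}\oint f(z)\,\frac{\vt(z-\hbar-V_k)}{\vt(z-\hbar-N_k)}\,dz.
\]
Now compare with \eqref{eq:A} and \eqref{eq:operators}.
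\end{proof}

These formulas can be iterated. Fix $z\in S_r$. By \eqref{eq:A} and \eqref{eq:omega}, the classes $A_k(z)[\varphi]$ and $A_k(z-\hbar)^{-1}[\varphi]$ are scalar multiples of the multiplicative classes of
\begin{equation}\label{eq:iterate}
\varphi_l(x)\,\omega_{kl}(z-x)\qquad\text{and}\qquad\varphi_l(x)\,\omega_{lk}(x-z)^{-1},
\end{equation}
respectively. These functions of $x$ are invertible on the open discs bounded by $S_r$. So the next operator is given by Proposition~\ref{prop:residue} with any smaller radius.

\subsection{The cross relation}
By \eqref{eq:iterate}, both $x^+_k(f)x^-_l(g)[\varphi]$ and $x^-_l(g)x^+_k(f)[\varphi]$ equal
\begin{equation}\label{eq:cross}
[\varphi]\oint_{y\in S_r}\oint_{z\in S_{r'}}f(y)g(z)\,\frac{\varphi_k(y)}{\varphi_l(z)}\cdot\frac{A_l(z)\,\omega_{lk}(z-y)}{A_k(y-\hbar)}\,dz\,dy.
\end{equation}
For the first we have $r'>r$, and for the second $r'<r$. Their difference comes from the poles of $\omega_{lk}(z-y)$ between the two $z$-contours.

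If $k\ne l$ there are no poles, and the operators commute. If $k=l$, then
\[
\omega_{kk}(z-y)=\frac1{\vt(z-y)\,\vt(z-y+\hbar)}.
\]
When the pole $z=y-\hbar$ lies between the contours, the two factors $A_k$ cancel in its residue. What remains is holomorphic in $y$ on the whole disc, so it integrates to zero. The pole $z=y$ contributes
\[
\frac{[\varphi]}{\vt(\hbar)}\oint_{S_r}f(y)g(y)\,\frac{A_k(y)}{A_k(y-\hbar)}\,dy.
\]
Together with Lemma~\ref{lem:span}, this proves (D3).

\subsection{The shuffle relations}
By \eqref{eq:iterate}, for $r_1<\dots<r_n$ we have
\begin{equation}\label{eq:word}
x^+_\bk(F)[\varphi]=[\varphi]\oint_{z_i\in S_{r_i}}F(z)\prod_i\frac{\varphi_{k_i}(z_i)}{A_{k_i}(z_i-\hbar)}\prod_{i<j}\frac1{\omega_{k_ik_j}(z_i-z_j)}\,dz_1\cdots dz_n.
\end{equation}
This holds first for products $F=\prod f_i(z_i)$, and then for all $F$ by Taylor expansion.

Fix the centres $\gamma_1,\dots,\gamma_n\in\Sigma$ of the $n$ circles. The poles of the last product have the form $z_j=z_i+t_h$ with $i<j$. Such a pole meets the polydisc only if $\gamma_j=\gamma_i+t_h$, and it misses the contour as long as $r_i<r_j$. So the integral is constant on the convex set of radii that satisfy $r_i<r_j$ for these pairs alone.

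Choose radii $r(\gamma)$, for $\gamma\in\Sigma$, that increase strictly with $\langle\rho,\gamma\rangle$. Since $\langle\rho,t_h\rangle>0$, the radii $r_i=r(\gamma_i)$ lie in that convex set. Hence, in \eqref{eq:word}, every variable may be integrated over one and the same contour
\[
S=\bigcup_{\gamma\in\Sigma}\{z:|z-\gamma|=r(\gamma)\},
\]
which does not depend on $\bk$.

We may now symmetrize the integrand. By the second identity in \eqref{eq:omega}, it equals $F\prod_{i<j}\zeta_{k_ik_j}(z_i-z_j)$ times a symmetric meromorphic function $\Omega$ of the colored variables. The function $\Omega$ is the same for all words of a given degree $(n_k)_{k\in I}$. Therefore
\[
\sum_\bk x^+_\bk(F_\bk)[\varphi]=\frac{[\varphi]}{\prod_kn_k!}\oint_{S^n}\Omega\cdot\sum_\bk\Sh^+_\bk(F_\bk)\,dz_1\cdots dz_n.
\]
For a $+$-relation the integrand vanishes identically.

For $x^-$, the one-variable factors in \eqref{eq:word} are $A_{k_i}(z_i)/\varphi_{k_i}(z_i)$, and the last product is $\prod_{i<j}\omega_{k_jk_i}(z_j-z_i)^{-1}$. Its poles are at $z_j=z_i-t_h$. The same argument applies with $r(\gamma)$ strictly decreasing in $\langle\rho,\gamma\rangle$, and it produces $\Sh^-$. By Lemma~\ref{lem:span}, this proves (D4), and with it Theorem~\ref{thm:action}.\qed

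\begin{remark}
In a generic fibre, $x^\pm_k(f)$ depends only on a finite jet of $f$ along $\Sigma$. So the currents $\fX^\pm_k(u,\lambda)$ act by meromorphic functions of $(u,\lambda)$. The vector $1\in\mathsf H_0$ is killed by the $\fX^+_k$. The current $\Phi_k(u)$ acts on it by $\vt(u+\hbar-W_k)/\vt(u-W_k)$, which is the form of the highest weights in \cite{GTL}.
\end{remark}

\section{Quivers with multiple edges}

In this section we treat weights that are not positive. We first show that (D4) can then fail.

\begin{example}\label{ex:kronecker}
Let $Q$ have vertices $1,2$ joined by two edges, with the one-parameter weights. The arrows $1\to2$ have weights $\hbar$ and $0$, and $a=-\hbar$. Take $\bw=e_1$, and let $b$ be the weight of $W_1$. Then $\fM_0$ and $\fM_{e_1}$ are points, $\fM_{e_2}$ is empty, and $\fM_{e_1+e_2}=T^*\mathbb P^1$.

Work in a generic fibre, and apply (EQ4) to $1\in\mathsf H_{e_1+e_2}$. The operator $R^+_{21}$ factors through $\mathsf H_{e_2}=0$. Proposition~\ref{prop:residue} does not use positivity, and with Lemma~\ref{lem:theta2} it gives
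\[
R^+_{12}(u,v)\cdot1=\pm\oint\frac{\vt(b-z+\hbar)\,J(b,z)}{\vt(z-b)\,\vt(z-\hbar-b)}\,dz=\mp J(b,b).
\]
To compute $J$, put $a=y-u-\lambda$ in Lemma~\ref{lem:theta2}, so that the first two terms vanish. We find
\[
J(y,z)=-\frac{\vt(u-v+\lambda)\,\vt(u-v-\nu)\,\vt(u+v+\lambda+\nu-y-z)}{\vt(u-y)\,\vt(v+\nu-y)\,\vt(v-z)\,\vt(u+\lambda-z)}.
\]
Thus $J(b,b)\ne0$ for generic parameters, and (EQ4) fails on $\calM$.
\end{example}

This is consistent with \cite[\S1.2]{Na2}. There the quadratic relation for a multiple edge is imposed without cancelling the common factors that disappear in \eqref{eq:ratio}.

Let $\mathcal N\subset\calM$ be the smallest graded subsheaf that contains $\calM_0=\mathcal O_\fA$ and is stable under the operators \eqref{eq:operators}. Let $\mathcal R\subset\mathcal N$ be the largest stable graded subsheaf with $\mathcal R_0=0$. We call $\mathcal N/\mathcal R$ the \emph{highest weight subquotient} of $\calM$.

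\begin{prop}\label{prop:subquotient}
For arbitrary weights, the operators \eqref{eq:operators} make $\mathcal N/\mathcal R$ a module over $D(\SH^{\sph})$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:action}, only (D4) is in question. We must show that a composite $\calM_0\to\calM_0$ vanishes if one of its factors is $x^\pm$ of a $\pm$-relation. This may be checked in a generic fibre, where $\vt(\hbar)\ne0$.

Using (D2) and (D3), we may assume that all factors to the right of the given one are of type $x^-$, and all factors to its left are of type $x^+$. Relations form a two-sided ideal, by the definition of $\Sh^\pm$. So it suffices to prove that $x^+(G)x^-(F)\cdot1=0$ when $F$ or $G$ is a relation, the two having the same degree.

Let $F$ be a $-$-relation of length $n$. If $n=0$, then $F=0$. Otherwise, move $x^+_k(f)$ to the right by (D3), and then move the resulting $\Phi_k(u)$ to the right by (D2). This gives
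\[
\vt(\hbar)\,x^+_k(f)\,x^-(F)\cdot1=\oint_{S_r}f(u)\,x^-(\partial_uF)\,\Phi_k(u)\cdot1\,du,
\]
where
\[
\partial_uF=\sum_\bk\ \sum_{i:\,k_i=k}F_\bk\big|_{z_i=u}\prod_{j>i}\frac{\zeta_{k_jk}(z_j-u)}{\zeta_{kk_j}(u-z_j)}.
\]
Each summand is attached to the word $\bk$ with its $i$-th letter removed. The image of $\partial_uF$ under $\Sh^-$ is obtained from that of $F$ by setting one variable of color $k$ equal to $u$, and dividing by $\prod_j\zeta_{kk_j}(u-z_j)$ over the other variables. So $\partial_uF$ is a relation of length $n-1$, and we conclude by induction.

The case where $G$ is a relation is symmetric. Indeed, (D2) and (D3) are preserved by reversing products and exchanging $x^+$ with $x^-$.
\end{proof}

\begin{thebibliography}{GKV}

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[EF]{EF} B.~Enriquez and G.~Felder, \emph{Elliptic quantum groups $E_{\tau,\eta}(\mathfrak{sl}_2)$ and quasi-Hopf algebras}, Comm. Math. Phys. \textbf{195} (1998).

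\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. \textbf{441} (1993).

\bibitem[F]{F} G.~Felder, \emph{Conformal field theory and integrable systems associated to elliptic curves}, Proceedings of the ICM, Z\"urich, 1994.

\bibitem[Ga]{Ga} N.~Ganter, \emph{The elliptic Weyl character formula}, Compos. Math. \textbf{150} (2014).

\bibitem[GKV]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Elliptic algebras and equivariant elliptic cohomology}, arXiv:q-alg/9505012.

\bibitem[Gr]{Gr} I.~Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. \textbf{342} (2007).

\bibitem[GTL]{GTL} S.~Gautam and V.~Toledano Laredo, \emph{Elliptic quantum groups and their finite-dimensional representations}, arXiv:1707.06469.

\bibitem[L]{L} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

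\bibitem[MN]{MN} K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018), arXiv:1610.08121.

\bibitem[Na1]{Na1} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998).

\bibitem[Na2]{Na2} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), arXiv:math/9912158.

\bibitem[Ne1]{Ne1} A.~Negu\c t, \emph{Quantum algebras and cyclic quiver varieties}, arXiv:1504.06525.

\bibitem[Ne2]{Ne2} A.~Negu\c t, \emph{Shuffle algebras associated to surfaces}, arXiv:1703.02027.

\bibitem[Ne3]{Ne3} A.~Negu\c t, \emph{Shuffle algebras for quivers and $R$-matrices}, arXiv:2109.14517.

\bibitem[Va]{Va} M.~Varagnolo, \emph{Quiver varieties and Yangians}, Lett. Math. Phys. \textbf{53} (2000).

\bibitem[YZ]{YZ} Y.~Yang and G.~Zhao, \emph{Quiver varieties and elliptic quantum groups}, arXiv:1708.01418.

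\bibitem[YZ2]{YZ2} Y.~Yang and G.~Zhao, \emph{How to sheafify an elliptic quantum group}, arXiv:1803.06627.

\end{thebibliography}

\end{document}
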